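\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Linear direct limits of flag varieties]{Linear direct limits of flag varieties and products of ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a direct limit of linear embeddings of flag varieties to be a product of ind-varieties of generalized flags. The flag varieties may be of arbitrary and varying types, and the embeddings need not be admissible in the sense of Penkov and Tikhomirov. The condition always holds when the Picard numbers are bounded, so every such limit is homogeneous. For unbounded Picard numbers we construct a linear direct limit whose automorphism group is not transitive.
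\end{abstract}

\maketitle

\section{Introduction}

The ind-varieties of generalized flags of Dimitrov and Penkov \cite{DP} are the flag varieties of the ind-groups $SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$. One would like to recognize them without reference to a group. Penkov and Tikhomirov proposed to do so by means of \emph{linear} embeddings, those under which each fundamental line bundle restricts to a fundamental or a trivial one. They showed in \cite{PT1} that a direct limit of linear embeddings of grassmannians is always a standard ind-grassmannian. In \cite{PT2} they showed that a direct limit of linear embeddings of flag varieties of one classical type is an ind-variety of generalized flags, provided the embeddings are \emph{admissible}. This means that no embedding factors through a direct product, and that no induced nonconstant morphism of grassmannians factors through a projective space or, in the isotropic cases, through a usual grassmannian or a quadric. Since then, Penkov and Tsanov \cite{PTs} have classified most linear embeddings between grassmannians of different types. Fresse and Penkov \cite{FP} have described the embeddings of flag varieties induced by strictly diagonal embeddings of groups, and have studied products of ind-varieties of generalized flags as homogeneous spaces of diagonal ind-groups.

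The purpose of this paper is to replace admissibility by a condition which is both necessary and sufficient. For a linear embedding $\phi:X\hookrightarrow Y$, let $b(\phi)$ be the largest $b$ such that $\phi$ extends from the diagonal to a morphism $X^b\to Y$ depending on each of the $b$ variables. Consider any chain of linear embeddings
\begin{equation}\label{chain}
X_1\hookrightarrow X_2\hookrightarrow X_3\hookrightarrow\cdots
\end{equation}
of varieties $X_n=G_n/P_n$, with compositions $\phi_{n,N}:X_n\hookrightarrow X_N$ and direct limit $\bX$. Our main result, Theorem \ref{main}, is that \emph{$\bX$ is a restricted direct product of ind-varieties of generalized flags and finite-dimensional flag varieties if and only if $\sup_N b(\phi_{n,N})<\infty$ for every $n$}. Finite-dimensional factors do not occur if the groups $G_n$ are simple of unbounded rank.

The number $b(\phi_{n,N})$ is at most the Picard number of $X_N$. So for bounded Picard numbers no hypothesis is left, and $\bX$ is always a finite product of this kind. If $b(\phi_{n,N})=1$ for all $n<N$, there is a single factor (Theorem \ref{one}). This case includes the admissible chains, and it imposes no condition on the morphisms of grassmannians. We also determine exactly when $\bX$ is a single ind-variety of generalized flags (Corollary \ref{single}).

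The proof in \cite{PT2} shows that each admissible embedding is a standard extension. In our setting this is false, so we change the exhaustion instead. We insert new flag varieties between the given ones and show that, for an extremal choice, the new inclusions are standard extensions.

An appendix contains two examples. The first is a linear direct limit which is not homogeneous under any group, so some hypothesis is needed even for homogeneity. We do not classify the limits with unbounded $b(\phi_{n,N})$. The second revisits a non-admissible chain from \cite{PT2}. For a general choice of its data the limit turns out to be an ind-variety of generalized flags, which corrects \cite[Proposition 6.1]{PT2}.

\medskip
\noindent{\bf Notation.} The base field is $\CC$. Inclusions need not be strict, and $(\cdot)^\vee$ is the dual. We write $G$, $GO$, $GS$ and $Fl$, $FlO$, $FlS$ for usual, orthogonal and symplectic grassmannians and flag varieties. A morphism of ind-varieties maps each term of the first chain, by a morphism, to some term of the second. The \emph{restricted product} of countably many pointed ind-varieties is the direct limit of their finite products, included in one another by means of the base points.

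\section{Linear embeddings and their blocks}

A \emph{flag variety} is a variety $X=G/P$, where $G$ is connected semisimple and $P\ne G$ is parabolic. It is \emph{simple} if $G$ can be chosen simple. Every flag variety is a product of simple ones. We recall some standard facts.

The nef classes in $\Pic X$ coincide with the effective classes. They form a free monoid whose generators $L_i$, $i\in I(X)$, are a basis of $\Pic X$. We call the $L_i$ \emph{fundamental classes} and their indices \emph{nodes}. The class $L_i$ defines a projection $\pi_i:X\to X[i]$ onto a flag variety of Picard number one. A morphism from $X$ which pulls back an ample class to a positive multiple of $L_i$ is the composition of $\pi_i$ with a finite morphism. Points of $X[i]$ and $X[i']$ are \emph{incident} if they are projections of one point of $X$. The projections embed $X$ into $\prod_iX[i]$, and the image consists of all tuples of pairwise incident points, because the building of $G$ is a flag complex \cite[3.16]{T}. Finally, for $o\in X$ and $\emptyset\ne J\subset I(X)$, the fibre
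\begin{equation}\label{fibre}
\{x\in X\mid \pi_i(x)=\pi_i(o)\ \text{for all } i\notin J\}
\end{equation}
is a flag variety whose fundamental classes are the restrictions of the $L_j$, $j\in J$.

\begin{definition}
A morphism of flag varieties $\phi:X\to Y$ is \emph{linear} if each class $\phi^*L_j$, $j\in I(Y)$, is trivial or fundamental. If $\phi^*L_j=L_i$, we say that $j$ is \emph{active} and \emph{lies over} $i$, and we write $i=p(j)$.
\end{definition}

This is \cite[Definition 2.1]{PT2}, with the fundamental classes as preferred generators and with no restriction on the types. For an active node $j$ we have $\pi_j\phi=\phi_j\pi_{p(j)}$, where $\phi_j:X[p(j)]\to Y[j]$ is finite. The morphisms $\phi_j$ preserve incidence. If $\phi$ is an embedding, it pulls back ample classes to ample classes, so some node of $Y$ lies over each node of $X$.

\begin{definition}
Two active nodes $j\ne j'$ are \emph{linked} for $\phi$ if there are $x,x'\in X$ such that $\pi_j\phi(x)$ and $\pi_{j'}\phi(x')$ are not incident. The connected components of the resulting graph on the active nodes are the \emph{blocks} of $\phi$. Their number is denoted by $b(\phi)$.
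\end{definition}

Let $J_1,\dots,J_b$ be the blocks. Since $Y$ is defined by pairwise incidence, there is a morphism $\mu:X^b\to Y$ with
\begin{equation}\label{mix}
\pi_j\mu(x_1,\dots,x_b)=\pi_j\phi(x_r)\qquad\text{for } j\in J_r,
\end{equation}
and with $\pi_j\mu$ equal to the constant $\pi_j\phi$ for inactive $j$. Its image has dimension at least $b$.

\begin{lemma}\label{blocks}
Let $\phi:X\hookrightarrow Y$ and $\chi:Y\hookrightarrow Y'$ be linear embeddings.

{\rm(i)} If $\psi:X^b\to Y$ restricts to $\phi$ on the diagonal, then each $\pi_j\psi$ is $\pi_j\phi$ applied to one of the $b$ variables. The largest $b$ for which some such $\psi$ depends on all variables is $b(\phi)$.

{\rm(ii)} We have $b(\phi)\le b(\chi\phi)$. In case of equality, the blocks of $\chi\phi$ are the preimages of the blocks of $\phi$.
\end{lemma}

\begin{proof}
(i) The class $\psi^*L_j$ is an exterior product of $b$ nef classes on $X$ whose product is trivial or fundamental. At most one of them is nontrivial, which gives the first claim. Linked nodes must use the same variable, so $\psi$ depends on at most $b(\phi)$ variables. The bound is attained by $\mu$.

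(ii) If two nodes of $Y'$ lie over distinct nodes which are not linked for $\phi$, then they are not linked for $\chi\phi$. So each block of $\chi\phi$ lies over a single block of $\phi$. Every block of $\phi$ arises in this way, as $\chi$ is an embedding.
\end{proof}

We now fix conventions for the \emph{classical} flag varieties $Fl$, $FlO$ and $FlS(m_1,\dots,m_k,V)$. Their tautological bundles, and also the fibres of these bundles, are denoted by $S_1\subset\dots\subset S_k$. In the orthogonal case the \emph{defect} of an isotropic subspace $S$ is $\dim V-2\dim S$, and $c$ denotes the defect of $S_k$. If $c=0$ we take one connected component. We assume that $S_i$ has defect at least $3$ for $i<k$; otherwise $S_k$ is determined by $S_{k-1}$ and is omitted.

Each $S_i$ corresponds to a node $i$ with $L_i=\det S_i^\vee$, except for $S_k$ in the orthogonal case with $c\le2$. If $c\le1$, then $S_k$ gives one \emph{spinor node}, whose class is a square root of $\det S_k^\vee$. If $c=2$, then $S_k=S^+\cap S^-$ for two maximal isotropic subspaces $S^\pm$. They give two spinor nodes, whose classes have product $\det S_k^\vee$. If $c=1$, we let $\tilde V$ be the orthogonal sum of $V$ and a nondegenerate line. We identify $GO(m_k+1,\tilde V)$ with $GO(m_k,V)$ by $\tilde S\mapsto\tilde S\cap V$.

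Let $\dim V=2m\ge10$. The lines on the spinor grassmannian $GO(m,V)$ are the pencils $\{S\supset A\}$ with $\dim A=m-2$. For a maximal isotropic subspace $\Lambda$ of the other family, put
\[
\PP_\Lambda=\{S\mid\dim (S\cap\Lambda)=m-1\}\simeq\PP(\Lambda^\vee).
\]
This is a linearly embedded projective space. Every linearly embedded projective space of dimension at least $4$ lies in some $\PP_\Lambda$, and two distinct spaces $\PP_\Lambda$ meet at most in a line; see \cite{LM} or \cite[Section 1.3]{PTs}.

An embedding of classical flag varieties of the same type is a \emph{strict standard extension} if, for some decomposition $V'=V\oplus\widehat W$, it has the form
\[
(S_1\subset\dots\subset S_k)\mapsto(S_{i(1)}\oplus W_1\subset\dots\subset S_{i(l)}\oplus W_l).
\]
Here $S_0=0$, $S_{k+1}=V$, and $W_1\subset\dots\subset W_l\subset\widehat W$ are fixed. In the isotropic cases the decomposition is orthogonal.

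Finally, we recall from \cite{DP} that a \emph{generalized flag} $\cF$ in a countable-dimensional space $V$ is a chain of subspaces with two properties. Each member has an immediate predecessor or successor, and each nonzero vector lies in $F''\setminus F'$ for some consecutive members $F'\subset F''$. Assume that all members are spanned by subsets of a fixed basis. In the isotropic cases, $\cF$ is stable under $\perp$ and the basis is hyperbolic up to at most one vector. Exhaust $V$ by finite-dimensional (nondegenerate) coordinate subspaces $V_a$, and let $G(V_a)$ be $SL(V_a)$, $SO(V_a)$ or $Sp(V_a)$. Intersection with $V_a$ identifies the orbit $G(V_a)\cF$ with a classical flag variety. The union of these orbits is an \emph{ind-variety of generalized flags}.

\begin{theorem}[{\cite[Theorem 5.3]{PT2}}]\label{PT}
Consider a chain of strict standard extensions of flag varieties of unbounded dimension, which are all usual, all symplectic, or all orthogonal with $\dim V$ of fixed parity. Its direct limit is isomorphic to an ind-variety of generalized flags.
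\end{theorem}

\section{Linear morphisms to grassmannians}

A \emph{pair} on a flag variety $X$ consists of a finite-dimensional space $M$ and a subbundle $E\subset M\otimes\cO_X$. Its rank and corank are those of $E$. The pair is \emph{reduced} if the fibres of $E$ span $M$ and have zero intersection. Any pair has a \emph{reduction} $(E/W,U/W)$, where $W$ is the intersection and $U$ is the span of the fibres. A reduced pair with $\det E^\vee=L_i$ is a \emph{linear pair over $i$}; it is pulled back from $X[i]$. Its \emph{dual} $(E^\perp,M^\vee)$ is also a linear pair over $i$. A \emph{morphism} $(E,M)\to(E',M')$ is a linear map $M\to M'$ which sends $E$ into $E'$.

\begin{lemma}\label{key}
{\rm(i)} If $(E,M)$ is reduced and $0\ne A\subset E$ is a coherent subsheaf, then $(\det A)^\vee$ is effective and nontrivial.

{\rm(ii)} A nonzero morphism $\theta$ from a linear pair $(E,M)$ to a reduced pair $(E',M')$ induces an injective map of sheaves $E\to E'$.

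{\rm(iii)} If both pairs in {\rm(ii)} are linear, then $\operatorname{rank}E\le\operatorname{rank}E'$ and $\operatorname{corank}E\ge\operatorname{corank}E'$. If equality holds in either place, the two pairs lie over the same node.
\end{lemma}

\begin{proof}
(i) Let $r$ be the rank of $A$. The nonzero map $\det A\to\wedge^rM\otimes\cO_X$ shows that $(\det A)^\vee$ is effective. If $\det A$ is trivial, this map is constant. Then the general fibre of $A$ is a fixed nonzero subspace, which lies in all fibres of $E$. This is impossible.

(ii) The image of $E\to E'$ is nonzero, since the fibres of $E$ span $M$. If the kernel were nonzero too, (i) would express a fundamental class as a product of two nontrivial effective classes.

(iii) The first inequality follows from (ii). Suppose that the ranks are equal and that the pairs lie over $i$ and $i'$. The determinant of $E\to E'$ is then a nonzero section of $L_i\otimes L_{i'}^\vee$, so $i=i'$. For the coranks, apply this to $\theta^\vee$.
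\end{proof}

The next two propositions largely overlap with \cite[Theorem 1]{PT1} and with the classification of embeddings in \cite{PTs}. We need them for all defects and for morphisms which need not be embeddings, so we include proofs. These use the universal family of lines, as is customary for uniform bundles; compare \cite{MOS}.

\begin{proposition}\label{pairs}
Let $X$ be $G(m,V)$, $GS(m,V)$ or $GO(m,V)$, of Picard number one, with $\dim V\ge20$ in the isotropic cases. Up to duality, every linear pair $(E,M)$ on $X$ is of one of the following forms.
\begin{enumerate}
\item[(a)] $E$ has rank one.
\item[(b)] $X$ is not a spinor grassmannian, and a surjection $\iota:V\to M$ induces an isomorphism $S\simeq E$. The map $\iota$ is bijective, except that in the orthogonal case its kernel may be a line.
\item[(c)] $X$ is orthogonal of defect $3$ or $4$, $E$ has rank two, and $\Hom(E,S)=0$.
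\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the fundamental class, let $\cU$ be the variety of pointed lines on $X$, and let $q:\cU\to X$ be the projection, with fibre $C$. The morphism to a grassmannian defined by $E$ maps lines isomorphically onto lines. So there are bundles $K\subset q^*E\subset K'$ on $\cU$, with $K$ and $K'$ constant along each line, such that $\xi=q^*E/K$ and $\eta=(K'/q^*E)^\vee$ are line bundles. Both are globally generated on $C$. Their product is the relative cotangent bundle $\Omega$ of $\cU$ over the variety of lines.

If $\xi$ is trivial on one fibre of $q$, it is trivial on all of them, and $K$ is constant on each. As $X$ is connected by chains of lines, $K$ is then constant, hence zero, and (a) holds. Duality interchanges $\xi$ and $\eta$. We may therefore assume that both are nontrivial on $C$.

For a projective space, a quadric or a spinor grassmannian, $C$ is respectively a projective space, a quadric or a grassmannian, and $\Omega|_C$ generates $\Pic C$. So these cases do not occur. In the other cases, the lines are the pencils $\{A\subset S\subset B\}$ with $\dim A=m-1$ and $\dim B=m+1$. Here $B$ is isotropic in the orthogonal case, and $B\subset A^\perp$ in the symplectic case. Thus $\Omega=\alpha\otimes\beta$, where $\alpha=S/A$ and $\beta=(B/S)^\vee$. The fibre $C$ is as follows.
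\begin{itemize}
\item In the usual case, $C=\PP(S^\vee)\times\PP(V/S)$.
\item In the orthogonal case, $C=\PP(S^\vee)\times Q$, where $Q$ is the quadric in $\PP(S^\perp/S)$.
\item In the Lagrangian case, $C=\PP(S^\vee)$ and $\alpha=\beta$.
\item In the other symplectic cases, $C$ is the bundle $\PP(A^\perp/S)$ over $\PP(S^\vee)$. The classes $\alpha,\beta$ are a basis of $\Pic C$. They are nef and not ample, so they generate the nef monoid.
\end{itemize}
Up to duality there are thus two possibilities. Either $\xi|_C=\alpha|_C$, or the defect is $3$ or $4$ and $\xi|_C$ is pulled back from $\cO(1)$ on a factor $\PP^1$ of $Q$.

In the first case $\xi\simeq\alpha\otimes q^*L^r$, and $r=0$ because $\xi$ and $\alpha$ both have degree $-1$ on lines. The surjection $q^*E\to\alpha$ gives a map $E\to q_*\alpha=S$. It is surjective, since no proper subspace of sections generates $\cO(1)$ on a projective space. Its kernel has trivial determinant, so it vanishes by Lemma \ref{key}(i). As $H^0(X,S^\vee)=V^\vee$, the inclusion $S\simeq E\subset M\otimes\cO_X$ comes from a linear map $\iota:V\to M$. This map is surjective and its kernel meets no fibre of $S$. This gives (b).

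In the second case, let $\rho:\Phi\to X$ be the $\PP^1$-bundle of maximal isotropic subspaces $F\supset S$ of the relevant family, and let $\gamma$ be the spinor class on $\Phi$. The condition $F\supset B$ defines a morphism $\cU\to\Phi$. The pullback of $\gamma$ agrees with $\xi$ on $C$ and is trivial on lines, so $\xi\simeq\gamma\otimes q^*L^{-1}$. As before we get a surjection $E\to\rho_*\gamma\otimes L^{-1}$. The homogeneous bundle $\rho_*\gamma$ has weights $\omega$ and $\omega-\delta$, where $\omega$ is the spinor weight and $\delta$ is the corresponding simple root. Their sum is the fundamental weight of the adjacent vertex of the Dynkin diagram, so $\det\rho_*\gamma=L$. Hence the kernel vanishes again, and $E\simeq(\rho_*\gamma)^\vee$. Finally, $\Hom(E,S)=H^0(\Phi,\gamma\otimes\rho^*S)=0$. Indeed, $\gamma$ is trivial and $S$ has no sections on the subvarieties $G(m,F)$, which cover $\Phi$.
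\end{proof}

We call a linear pair \emph{direct} if it is itself of the form (a), (b) or (c).

\begin{lemma}\label{direct}
Let $X$ be isotropic and $d=\dim V\ge20$. A direct pair has rank at most $d/2$. Any other linear pair has rank greater than $d/2$ and corank at most $d/2$. In case {\rm(c)} we have $\dim M>d$.
\end{lemma}

\begin{proof}
The first claim is clear. A linear pair defines a finite morphism to a grassmannian, so $\dim X\le\operatorname{rank}E\cdot\operatorname{corank}E$. We always have $\dim X\ge d-2$, and for defect $3$ or $4$ we have $\dim X\ge2d$. So the corank is at least $d-2$ in case (a) and at least $d$ in case (c). In case (b) the corank exceeds $d/2$ unless $X$ is Lagrangian, and then the pair is self-dual. The lemma follows.
\end{proof}

\begin{proposition}\label{spin}
Let $f:GO(m,V)\to GO(m',V')$ be a nonconstant linear morphism, where $\dim V=2m\ge20$ and $\dim V'=2m'$. Then one of the following holds.
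\begin{itemize}
\item $f$ is \emph{standard}: there are an isotropic subspace $W\subset V'$ and an isometry $V\simeq W^\perp/W$ under which $f(S)/W=S$ for all $S$.
\item $f$ is \emph{projective}: its image lies in some $\PP_\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E$ be the pullback of the tautological bundle, and keep the notation $q:\cU\to X=GO(m,V)$. The line $\{S\supset A\}$ is mapped isomorphically onto a line $\{E\supset K\}$. Comparing relative cotangent bundles, we get $\det(E/K)\simeq\det(S/A)$ on $\cU$. On the fibre $C=G(m-2,S_x)$, the reduction of $((E/K)^\vee,E_x^\vee)$ is therefore a linear pair of rank at most two. By Proposition \ref{pairs} it is $((S/A)^\vee,S_x^\vee)$ or has rank one. The two cases are distinguished by the vanishing of $c_2(E/K)|_C$, so the same case occurs for all $x$.

In the first case, $E/K\simeq S/A$ on $\cU$. Indeed, $S/A$ has only scalar endomorphisms on $C$, so the two bundles differ by a line bundle from $X$, and the determinants show that it is trivial. We get a surjection $E\to q_*(S/A)=S$. Its kernel has trivial determinant, so it is a constant subspace $W$. The isomorphism $S\simeq E/W$ comes from a linear map $V\to W^\perp/W$. The fibres of $E/W$ are maximal isotropic and have zero intersection, so they span $W^\perp/W$. Hence this map is bijective. It preserves isotropic vectors, so a multiple of it is an isometry.

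In the second case, the spaces $K$ of the lines through $x$ span a hyperplane of $E_x$. Let $\Lambda_x\ne E_x$ be the other maximal isotropic subspace containing it. The morphism $f$ embeds each $\PP_F\subset X$ linearly into some $\PP_\Lambda$. Looking at two lines through a point $x\in\PP_F$, we see that $\Lambda_x=\Lambda$. Every line on $X$ lies in some $\PP_F$, so $\Lambda_x$ does not depend on $x$.
\end{proof}

\section{Direct limits of embeddings with a single block}

In this section we prove the following.

\begin{theorem}\label{one}
Assume that the varieties in \eqref{chain} are simple and of unbounded dimension, and that $b(\phi_{n,N})=1$ for all $n<N$. Then $\bX$ is isomorphic to an ind-variety of generalized flags.
\end{theorem}

Call a subvariety $T\subset\bX$, presented as a classical flag variety, \emph{good} if the inclusion $T\subset X_N$ is linear and has one block for all large $N$. Almost all $X_n$ are good. An inclusion $T\subset T'$ of good subvarieties is linear, because each fundamental class of $T'$ is the restriction of a fundamental class of $X_N$. It has one block by Lemma \ref{blocks}(ii).

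\begin{lemma}\label{between}
Let $T\subset H\subset T'$, where $T,T'$ are good and $H$ is a classical flag variety linearly embedded in $T'$. If no fundamental class of $H$ is trivial on $T$, then $H$ is good.
\end{lemma}

\begin{proof}
The inclusions of $T$ and $H$ in $X_N$ have the same active nodes, and nodes linked for $T$ are linked for $H$.
\end{proof}

An \emph{exhaustion} is an increasing sequence of good subvarieties $T_n$ such that each $X_N$ lies in one of them. Suppose that no exhaustion consists of subvarieties with a given property. Then, for some $N$, no good subvariety containing $X_N$ has this property. We say that the property is \emph{excluded}, and we discard all terms $T_n$ which do not contain $X_N$. We also discard the terms with $\dim V<20$.

Let $T\subset T'$ be good. We use $V,S_1,\dots,S_k$ for $T$. Let $E_1\subset\dots\subset E_l\subset V'\otimes\cO_T$ be the restrictions of the tautological bundles of $T'$. Denote by $W_j$ the intersection and by $U_j$ the span of the fibres of $E_j$, and put
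\[
\bar E_j=E_j/W_j,\qquad M_j=U_j/W_j.
\]
For $j<j'$ the inclusions induce morphisms of pairs $\theta_{jj'}:M_j\to M_{j'}$. These maps, and the eigenvector argument in Lemma \ref{standard}, come from the proof of \cite[Theorem 4.2]{PT2}. Let $s$ and $t$ be the first and the last index for which $E_j$ is nonconstant.

\begin{lemma}\label{ends}
We have $\theta_{jj'}\ne0$ for $s\le j<j'\le t$. Suppose moreover that $j$ and $j'$ are non-spinor nodes. If $\bar E_{j'}$ has rank one, so does $\bar E_j$. If $\bar E_j$ has corank one, so does $\bar E_{j'}$. In both cases $p(j)=p(j')$.
\end{lemma}

\begin{proof}
If $\theta_{j,j+1}=0$, then $U_j\subset W_{j+1}$. So no node coming from $E_1,\dots,E_j$ is linked to one coming from $E_{j+1},\dots,E_l$. For $s\le j<t$ this would give two blocks. Hence these maps $\theta_{j,j+1}$ are nonzero, and they are injective on $\bar E_j$ by Lemma \ref{key}(ii). Their compositions are therefore nonzero. The rest follows from Lemma \ref{key}(iii).
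\end{proof}

Suppose that $T'$ is usual or that $U_t$ is isotropic. Then
\begin{equation}\label{hull}
H=\{(F_j)\in T'\mid W_s\subset F_s,\ \ F_t\subset U_t,\ \ F_j=E_j\text{ for }j\notin[s,t]\}
\end{equation}
is a usual flag variety of $U_t/W_s$, linearly embedded in $T'$. It contains $T$, and it is good by Lemma \ref{between}.

\begin{lemma}\label{standard}
Let $T$ and $T'$ be both usual, both symplectic or both orthogonal. Assume that for each $j\in[s,t]$ a surjection $\iota_j:V\to M_j$ induces an isomorphism $S_{i(j)}\simeq\bar E_j$, and that $\iota_t$ is bijective. In the isotropic cases, assume also that $t=l$ and that $\iota_t$ is an isometry. Then $T\subset T'$ is a strict standard extension.
\end{lemma}

\begin{proof}
For $s\le j<t$, the nonzero operator $g=\iota_t^{-1}\theta_{jt}\iota_j$ maps $S_{i(j)}$ into $S_{i(t)}$. Let $v\ne0$ be a vector, isotropic if there is a form. Then $g(v)$ lies in the intersection of the spaces $S_{i(t)}$ over all flags with $v\in S_{i(j)}$. This is a proper (isotropic) subspace invariant under the stabilizer of $\CC v$, so it lies in $\CC v$. Thus all such $v$ are eigenvectors, and $g$ is a scalar.

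Hence all $\iota_j$ are bijective, and after rescaling they are compatible with the maps $\theta_{jj'}$. Lift $\iota_s$ to an embedding $V\subset U_s$. Then $E_j=S_{i(j)}\oplus W_j$ for $s\le j\le t$. The constant members lie in $W_s$ or contain $U_t$. In the usual case take for $\widehat W$ a complement of $V$ containing $W_t$. In the isotropic cases $V\subset V'$ is isometric and orthogonal to $W_t$, and we take $\widehat W=V^\perp$.
\end{proof}

By Theorem \ref{PT}, the next two propositions prove Theorem \ref{one}.

\begin{proposition}
If $\bX$ has an exhaustion by usual flag varieties, then it has one whose inclusions are strict standard extensions.
\end{proposition}

\begin{proof}
Let $\nu(T)\le2$ be the number of nodes $i$ such that $T[i]$ is a projective space. Choose an exhaustion by usual flag varieties on which $\nu$ is constant and as large as possible. Larger values of $\nu$ are then excluded. Let $T\subset T'$ be two terms, and let $H$ be as in \eqref{hull}.

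Let $\Sigma$ be the set of nodes $p(j)$ for which $\bar E_j$ has rank one or corank one. By Proposition \ref{pairs}, it contains every $i$ such that $T[i]$ is a projective space. By Lemma \ref{ends}, an element of $\Sigma$ is either $p(s)$ with $\bar E_s$ of rank one, or $p(t)$ with $\bar E_t$ of corank one. Then $H[s]$, respectively $H[t]$, is a projective space. Hence
\begin{equation}\label{count}
\nu(T)\le|\Sigma|\le\nu(H)\le\nu(T).
\end{equation}
So $T[i]$ is a projective space for all $i\in\Sigma$. By Proposition \ref{pairs}, each $(\bar E_j,M_j)$ with $s\le j\le t$ is now isomorphic to some $(S_i,V)$ or some $(S_i^\perp,V^\vee)$.

Suppose that both forms occur. Replacing $V$ by $V^\vee$ if necessary, we find $j<j'$ with $\bar E_j=S_i$ and $\bar E_{j'}=S_{i'}^\perp$. Then $\theta_{jj'}$ is a nonzero bilinear form on $V$ vanishing on $S_i\times S_{i'}$ for every flag. Unless $m_i=m_{i'}=1$, any two vectors can be placed in $S_i$ and $S_{i'}$ respectively. So $m_i=m_{i'}=1$. Lemma \ref{ends} then gives $\nu(H)=2$ and $|\Sigma|=1$, contrary to \eqref{count}.

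Thus Lemma \ref{standard} applies to one of the two mutually dual presentations of $T$. Dualizing both $V$ and $V'$ preserves strict standard extensions. So we can choose the presentations of the terms successively to make all inclusions strict standard extensions.
\end{proof}

\begin{proposition}
If usual flag varieties are excluded, then $\bX$ has an exhaustion by symplectic flag varieties, or by orthogonal ones with $\dim V$ of fixed parity, whose inclusions are strict standard extensions.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of an exhaustion.}
Choose an exhaustion whose terms are all symplectic, or all orthogonal with the same parity of $\dim V$ and the same value of $\min(c,5)$. Call these data the \emph{kind} of the exhaustion. If possible, take the kind $c=0$. Among the exhaustions of the chosen kind, take one with $m_1=1$ if possible.

If $c=1$, then $k\ge2$, since a spinor grassmannian has a presentation with $c=0$. Picard numbers do not decrease, so in all cases we may assume that $k=1$ holds for all terms or for none.

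Let $T\subset T'$ be two terms. By \eqref{hull}, the space $U_t$ is not isotropic. Hence $t=l$, the form induced on $M_l$ is nonzero, and all spinor nodes of $T'$ are active.

Steps 2--4 concern only the orthogonal kinds with $c\le2$.

\smallskip
\emph{Step 2: after passing to a subsequence, the spinor nodes of $T'$ lie bijectively over those of $T$.}
Number the spinor nodes of each term. Colour a pair $n<N$ by the set of numbers of those spinor nodes of $T_n$ over which no spinor node of $T_N$ lies. By Ramsey's theorem we may assume that the colour is constant. We must show that it is empty. If not, fix a number in it, and let $\sigma_n$ be the corresponding node of $T_n$.

For $T_n\subset T_N$, some non-spinor node $j$ lies over $\sigma_n$. By Proposition \ref{pairs}, $\bar E_j$ has rank one or corank one. Suppose that it has corank one. By Lemma \ref{ends}, $E_{l-1}$ is then a hyperplane in $U_{l-1}$, and $p(l-1)=\sigma_n$. Let $\tau$ be a spinor node of $T_N$. Since $p(\tau)\ne\sigma_n$, this hyperplane varies along each fibre of $\pi_{p(\tau)}$, while the maximal isotropic subspace belonging to $\tau$ stays fixed. That subspace therefore contains $U_{l-1}$. This holds for each $\tau$, so $\theta_{l-1,l}=0$, a contradiction. Thus $\bar E_j$ has rank one, and $s$ lies over $\sigma_n$.

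Now take $n<N<N'$. The first active node for $T_N\subset T_{N'}$ lies over $\sigma_N$, which is active for $T_n\subset T_N$. So it is also the first active node for $T_n\subset T_{N'}$, and it lies over $\sigma_n$. Hence $\sigma_N$ lies over $\sigma_n$, contrary to the choice of $\sigma_n$.

By Ramsey's theorem again, we may assume that the morphism $\phi_\tau:T[\sigma]\to T'[\tau]$, where $\tau$ is the first spinor node of $T'$ and $\sigma=p(\tau)$, is standard for all pairs of terms or projective for all of them. Here we apply Proposition \ref{spin} to $\tilde V,\tilde V'$ if $c=1$, and we put $\tilde V=V$, $\tilde V'=V'$ otherwise. We write $\tilde S$ and $\tilde E$ for the maximal isotropic subspaces belonging to $\sigma$ and $\tau$.

\smallskip
\emph{Step 3: the projective case does not occur.}
Suppose that the image of $\phi_\tau$ lies in $\PP_\Lambda$. Let first $c=2$, and let $\tau'$ be the other spinor node of $T'$. For $S^-\in T[p(\tau')]$, the finite morphism $\phi_\tau$ maps $\PP_{S^-}$ into $\PP_\Lambda\cap\PP_{\phi_{\tau'}(S^-)}$. So $\phi_{\tau'}(S^-)=\Lambda$, and $\tau'$ is not active. This contradicts Step 1.

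Let $c\le1$, and put $h=\tilde E\cap\Lambda$. We claim that $E_j\subset h$ for $j<l$. Otherwise the projection $\tilde V'\to\tilde V'/\Lambda$ induces a nonzero map from $E_{l-1}$ to $\tilde E/h\simeq L_\sigma^\vee$, and this map kills $W_{l-1}$. By Lemmas \ref{key} and \ref{ends}, all active nodes then lie over $\sigma$. So $k=1<l$, contrary to Step 1.

If $c=0$, consider the flags $F_1\subset\dots\subset F_{l-1}\subset h\subset\Lambda$, where $h$ is any hyperplane, $\dim F_j=\operatorname{rank}E_j$, and $F_j=E_j$ for $j<s$. They form a usual flag variety between $T$ and $T'$. It is good by Lemma \ref{between}, a contradiction.

If $c=1$, put $\Lambda^0=\Lambda\cap V'$. This hyperplane of $\Lambda$ contains $E_j$ for $j<l$. Suppose that some $v\in\Lambda\setminus\Lambda^0$ lies in $h(x)$ for all $x\in T$. Then we obtain the same contradiction from the flags $F_1\subset\dots\subset F_{l-1}\subset h^0\subset\Lambda^0$, with $h=h^0\oplus\CC v$. So there is no such $v$. Equivalently,
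\begin{equation}\label{span}
\Lambda^0\in\PP(\Lambda^\vee)\ \text{ lies in the linear span of the points } h(x),\ x\in T.
\end{equation}

To rule this out we use the whole chain. Denote all spinor nodes by $\sigma$, and let $\Lambda_N$ be the space $\Lambda$ for $T_{N-1}\subset T_N$. It also serves for $T_1\subset T_N$. Let $\Pi\subset\PP_{\Lambda_2}$ be the span of the image of $T_1$. It is mapped isomorphically onto the corresponding span in each $\PP_{\Lambda_N}$. By \eqref{span}, some $y_N\in\Pi$ is mapped to the hyperplane $\Lambda^0_N$.

Let $\Pi_N$ consist of those $y\in\Pi$ whose image in $T_N[\sigma]$ is incident to $\pi_j(x)$ for all $x\in T_1$ and all nodes $j$ of $T_N$ over the node $1$ of $T_1$. These nodes are non-spinor by Step 2. The $\Pi_N$ form an increasing sequence of linear subspaces, and $y_N\in\Pi_N$. Choose $N$ with $\Pi_N=\Pi_{N+1}$, put $y=y_{N+1}$, and regard $\Pi$ as lying in $T_N[\sigma]$.

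Let $j$ be a node of $T_{N+1}$ over the node $1$ of $T_1$, and let $i$ be the node of $T_N$ under it. The maps $E_j(a)\to\Lambda_{N+1}/h(z)$, for $(a,z)\in T_N[i]\times T_N[\sigma]$, form a section $u$ of $E_j^\vee\boxtimes L_\sigma$. It vanishes on the variety $Z$ of incident pairs and on $T_N[i]\times\{y\}$. If $a=\pi_i(x)$ with $x\in T_1$, then $(a,y)$ lies on both subvarieties, since $y\in\Pi_N$. Their tangent spaces span that of the product, because $Z\to T_N[\sigma]$ is smooth. So $u$ vanishes to second order at $(a,y)$. On $\{a\}\times\Pi$ the section $u$ is a tuple of linear forms, so it vanishes there identically. Thus $E_j(x)\subset h(x')$ for all $x,x'\in T_1$. This gives $\theta_{jl}=0$ for $T_1\subset T_{N+1}$, contrary to Lemma \ref{ends}.

\smallskip
\emph{Step 4: the standard case.}
We now have $\tilde V=W^\perp/W$ and $\tilde E/W=\tilde S$. If $c=0$, this says that $(\bar E_l,M_l)=(S_k,V)$. The same holds if $c=2$. Indeed, $\phi_\tau(\PP_{S^-})$ lies in $\PP_\Lambda$ both for $\Lambda=\phi_{\tau'}(S^-)$ and for the preimage $\Lambda$ of $S^-$ in $W^\perp$, so these two spaces coincide.

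Let $c=1$ and $\tilde V'=V'\oplus\CC e$. We claim that $W\subset V'$. Otherwise $w+e\in W$ for a non-isotropic $w\in V'$, and all $E_j$ lie in the nondegenerate hyperplane $V''=w^\perp\subset V'$.

Suppose that $E_{l-1}$ has corank one in $E_l$, and let $E'\ne E_l$ be the other maximal isotropic subspace of $V''$ containing it. The class $\det E_{l-1}^\vee$ is trivial or fundamental, and it is the product of $L_\sigma$ and the spinor class of $E'$. So $E'$ is constant. Then any two fibres of $E_l$ meet in codimension at most two, which is false for a standard $\phi_\tau$.

Hence $E_{l-1}$ has defect at least $4$ in $V''$. Consider the flags of $T'$ which lie in $V''$, have their last member in the family of $E_l$, and have the constant members $E_j$ for $j<s$. They form a linearly embedded orthogonal flag variety with $c=0$. It is good by Lemma \ref{between}, contrary to Step 1. This proves the claim.

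So for $c=1$ the space $M_l=(W^\perp\cap V')/W$ is a nondegenerate hyperplane of $\tilde V$, and $\bar E_l=\tilde S\cap M_l$.

\smallskip
\emph{Step 5: for every kind, the pair of each active non-spinor node is of the form {\rm(b)} or {\rm(c)}.}
We first note that $\operatorname{rank}\bar E_l\le\frac12\dim V$. If there are spinor nodes, this follows from Step 4. Otherwise the form on $M_l$ is a nonzero morphism from $(\bar E_l,M_l)$ to its dual. So the rank is at most the corank, and Lemma \ref{direct} gives the bound. By Lemmas \ref{ends} and \ref{key}(ii), the same bound holds for all $\bar E_j$. So the pairs in question are direct.

Suppose that one of them has rank one. Then $\bar E_s$ has rank one. The flags of $T'$ with $F_s\supset W_s$ and $F_j=E_j$ for $j<s$ form an isotropic flag variety of $W_s^\perp/W_s$. It is good and of the chosen kind, and its first member is a line. By Step 1, we therefore have $m_1=1$ for $T$. Some node of $T'$ lies over the node $1$ of $T$. It is non-spinor by Step 2, and its pair has rank one because it is direct. By Lemma \ref{ends}, all pairs of rank one lie over the node $1$. Their bundles are isomorphic to $S_1$, so they are of the form (b).

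\smallskip
\emph{Step 6: conclusion.}
Suppose that $l$ is a non-spinor node. If its pair were of the form (c), then $T$ and $T'$ would have the same $c\le4$. This would give $\dim M_l\le\dim W_l^\perp/W_l=c+4\le8$, contrary to Lemma \ref{direct}. So the pair is of the form (b), given by some $\iota_l:V\to M_l$.

The form on $M_l$ pulls back to a nonzero form on $V$ for which all $S_{p(l)}$ are isotropic. In the symplectic case $m_{p(l)}\ge2$, for otherwise $T=\PP(V)$ by Lemma \ref{ends}, which is excluded. In both the orthogonal and the symplectic case the pullback is therefore a multiple of the given form. So $\iota_l$ is bijective, and we rescale it to be an isometry.

We have now identified $(\bar E_l,M_l)$ isometrically with some $(S_{i(l)},V)$, except for $c=1$, where $M_l\subset\tilde V$ and $\bar E_l\subset\tilde S$. Let $s\le j<l$ and $i=p(j)$. The node $i$ is non-spinor by Step 5. The fibre of $\bar E_j$ depends only on $S_i$. Over the flags with a given $S_i$, the intersection of the fibres of $\bar E_l$ is contained in $S_i$. So $\theta_{jl}$ maps $\bar E_j$ injectively into $S_i$. This rules out (c). Hence $\bar E_j\simeq S_i$, and the image of $\theta_{jl}$ contains the general fibre of $S_i$, and thus all of $V$.

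If $c=1$, such a $j$ exists because $k\ge2$. It follows that $M_l=V$ and $\bar E_l=S_k$ in this case too. Lemma \ref{standard} now applies.
\end{proof}

\section{Linear direct limits with boundedly many blocks are products of ind-varieties of generalized flags}

We return to an arbitrary chain \eqref{chain} of linear embeddings of flag varieties. The following lemma will give the necessity of our condition.

\begin{lemma}\label{closed}
Assume that $\bX$ is a restricted product of ind-varieties of generalized flags and simple flag varieties. Then $\bX$ is the direct limit of flag varieties $Y_1\subset Y_2\subset\cdots$, simple if there is only one factor, with the following property. If $Y_a\subset X_N$, $y\in X_N$, and $\pi_j(y)\in\pi_j(Y_a)$ for all $j\in I(X_N)$, then $y\in Y_a$.
\end{lemma}

\begin{proof}
By homogeneity, we may take the defining flag $\cF$ as the base point of each infinite-dimensional factor. Let $Y_a$ be the product of the first $a$ factors, with each infinite-dimensional one replaced by $G(V_a)\cF$. For a member $F$ of $\cF$, isotropic if there is a form, let $F(y)$ be the corresponding member of the component of $y\in\bX$.

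In an orthogonal factor, the defect of $F\cap V_a$ is nondecreasing in $a$, and it is eventually $2$ for at most one $F$. We replace this $F$ by the two maximal isotropic subspaces containing it, and we assume that $V_1$ contains the two basis vectors spanning $F^\perp/F$. We also count the projections $\pi_i$ of the finite-dimensional factors among the maps $y\mapsto F(y)$.

Each of these maps defines, by pullback of a Pl\"ucker class, compatible nef classes $\lambda_{a'}$ on the varieties $Y_{a'}$. For large $a'$, the class $\lambda_{a'}$ is a multiple of a fundamental class. Take such an $a'$ and inclusions $X_N\subset Y_{a'}\subset X_{N'}\subset Y_{a''}$. The restriction of $\lambda_{a''}$ to $X_{N'}$ is a product of fundamental classes. Their restrictions to $Y_{a'}$ are nef and have product $\lambda_{a'}$, so each is proportional to $\lambda_{a'}$. Since $\phi_{N,N'}$ is linear, $\lambda_{a'}|_{X_N}$ is a multiple of some $L_j$. Hence $F(y)$ depends only on $\pi_j(y)$ for $y\in X_N$.

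For $y$ as in the statement, it follows that each $F(y)$ equals $F(z)$ for some $z\in Y_a$ depending on $F$. So $y$ has the base point as its component in every factor after the first $a$. In each remaining infinite-dimensional factor, $F(y)$ is spanned by $F(y)\cap V_a$ and by the basis vectors of $F$ outside $V_a$. The spaces $F(y)\cap V_a$ form a flag in the $G(V_a)$-orbit of $\cF\cap V_a$. Hence $y\in Y_a$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\bX$ be the direct limit of a chain \eqref{chain} of linear embeddings of flag varieties. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $n$, the numbers $b(\phi_{n,N})$, $N>n$, are bounded.
\item[(ii)] $\bX$ is isomorphic to a restricted product of at most countably many factors, each of which is an ind-variety of generalized flags or a simple flag variety.
\end{enumerate}
If the $X_n$ are simple and of unbounded dimension, then all factors in {\rm(ii)} are ind-varieties of generalized flags.
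\end{theorem}

\begin{proof}
Assume (ii), and choose $a$ with $X_n\subset Y_a$. For large $N$, Lemma \ref{closed} shows that the morphism \eqref{mix} for $\phi_{n,N}$ takes values in $Y_a$. So $b(\phi_{n,N})\le\dim Y_a$, and (i) holds.

Assume (i). By Lemma \ref{blocks}(ii), we may pass to a subsequence such that $b(\phi_{n,N})$ does not depend on $N>n$. Let $B_n$ be the set of blocks of $\phi_{n,n+1}$. The blocks of $\phi_{n,N}$ are then the preimages $\beta^N\subset I(X_N)$ of the blocks $\beta\in B_n$. Nodes linked for $\phi_{n,N}$ are linked for $\phi_{n+1,N}$. So each $\beta\in B_n$ determines a unique $\beta'\in B_{n+1}$ with $\beta^N\subset\beta'^N$ for all $N\ge n+2$. Let $\Gamma=\varinjlim B_n$. This set will index the factors.

For $\gamma\in\Gamma$, let $J^\gamma_{n,N}$ be the union of the sets $\beta^N$ over those $\beta\in B_n$ which represent $\gamma$. Then
\begin{equation}\label{J}
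J^\gamma_{n,N}=\{j\in J^\gamma_{n',N}\mid j\text{ is active for }\phi_{n,N}\}\qquad(n\le n'<N).
\end{equation}
Fix $o\in X_1$. By \eqref{mix}, there is a morphism $r_\gamma:X_n\to X_N$ with
\[
\pi_jr_\gamma(x)=\pi_j(x)\ \text{ for } j\in J^\gamma_{n,N},\qquad \pi_jr_\gamma(x)=\pi_j(o)\ \text{ otherwise}.
\]
These morphisms are compatible with increasing $N$, and by \eqref{J} also with increasing $n$. They define a morphism $r_\gamma:\bX\to\bX$, and \eqref{J} gives $r_\gamma^2=r_\gamma$. Let $\bX^\gamma$ be its fixed locus, with base point $o$.

The morphism $x\mapsto(r_\gamma(x))_\gamma$ from $\bX$ to the restricted product of the $\bX^\gamma$ is injective, since all coordinates of $x$ can be read off from the points $r_\gamma(x)$. Conversely, take points $x_\gamma\in\bX^\gamma\cap X_n$. Formula \eqref{mix} gives a point $y\in X_{n+1}$, depending algebraically on them, with $\pi_j(y)=\pi_j(x_\gamma)$ for $j\in J^\gamma_{n,n+1}$ and $\pi_j(y)=\pi_j(o)$ for inactive $j$. By \eqref{J} we have $r_\gamma(y)=r_\gamma(x_\gamma)=x_\gamma$. So $\bX$ is isomorphic to the restricted product of the $\bX^\gamma$.

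It remains to identify $\bX^\gamma$. Represent $\gamma$ by a compatible sequence $\beta_n\in B_n$, $n\ge n_0$. Let $T_n\subset X_{n+1}$ be the fibre \eqref{fibre} through $o$ for $J=\beta_n$. By \eqref{mix}, for each $x\in X_n$ some point of $T_n$ has the same coordinates as $x$ at the nodes of $\beta_n$. So nodes of $\beta_n^N$ which are linked for $\phi_{n,N}$ are linked for $T_n\subset X_N$. Hence this inclusion has one block for every $N>n$. In particular $T_n$ is simple, since nodes from different factors of a product are not linked.

In $X_{n+2}$, a point of $T_n$ differs from $o$ only at nodes of $\beta_n^{n+2}\subset\beta_{n+1}$. So $T_n\subset T_{n+1}$ and $T_n\subset\bX^\gamma$. For fixed $n$ and large $N$ we have $J^\gamma_{n,N+1}\subset\beta_N$, and hence $\bX^\gamma\cap X_n\subset T_N$. Thus $\bX^\gamma=\varinjlim T_n$. The inclusions $T_n\subset T_N$ are linear, and they have one block by Lemma \ref{blocks}(ii). Either they stabilize and $\bX^\gamma$ is a simple flag variety, or Theorem \ref{one} applies. This proves (ii).

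Finally, the image of a nonconstant morphism from a flag variety of a simple group to a projective variety has dimension at least the rank of the group. This gives the last assertion.
\end{proof}

\begin{corollary}
If the Picard numbers of the $X_n$ are at most $\rho$, then $\bX$ is a direct product of at most $\rho$ factors, each an ind-variety of generalized flags or a simple flag variety. In particular, $\bX$ is homogeneous under a finite product of groups $SL(\infty)$, $SO(\infty)$, $Sp(\infty)$ and simple algebraic groups.
\end{corollary}

\begin{proof}
All the numbers $b(\phi_{n,N})$ are at most $\rho$, and hence so is $|\Gamma|$.
\end{proof}

\begin{corollary}\label{single}
An infinite-dimensional direct limit $\bX$ of linear embeddings of flag varieties is isomorphic to an ind-variety of generalized flags if and only if it satisfies condition {\rm(i)} of Theorem \ref{main} and is not a direct product of two ind-varieties with more than one point.
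\end{corollary}

\begin{proof}
By Theorem \ref{main}, we need only show that $\bX$ is not such a product $\mathbf A\times\mathbf B$ when it is an ind-variety of generalized flags. Suppose it is. The morphism $\psi:\bX\times\bX\to\bX$, $((u,v),(u',v'))\mapsto(u,v')$, is the identity on the diagonal. By Lemmas \ref{blocks}(i) and \ref{closed}, it maps $Y_a\times Y_a$ into $Y_a$. So $Y_a$ is the product of its projections to $\mathbf A$ and $\mathbf B$, and for large $a$ both have positive dimension. This is impossible, because the connected automorphism group of a simple flag variety is simple \cite{D}.
\end{proof}

\section{Appendix}

We first show that homogeneity can fail without condition (i). Let $V_1$ have a basis $e_1,\dots,e_5$, and put
\[
\kappa=e_1\wedge e_2+e_3\wedge e_4,\qquad V_{n+1}=V_n\oplus(\wedge^2V_n/\CC\kappa).
\]
For a plane $F\subset V_n$, let $f(F)$ be the image of $\wedge^2F$ in $\wedge^2V_n/\CC\kappa$. It is a line, since $\kappa$ is not decomposable. Set $X_1=G(2,V_1)$ and $X_{n+1}=Fl(2,\dim V_1+1,\dots,\dim V_n+1,V_{n+1})$. Define linear embeddings
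\[
X_n\hookrightarrow X_{n+1},\qquad(F_1\subset\dots\subset F_n)\mapsto(F_1\subset\dots\subset F_n\subset V_n\oplus f(F_1)).
\]

\begin{proposition}
The automorphism group of the direct limit $\bX$ of this chain is not transitive.
\end{proposition}

\begin{proof}
A point $x\in\bX$ is a sequence $F_1(x)\subset F_2(x)\subset\cdots$ with $F_{n+1}(x)=V_n\oplus f(F_1(x))$ for large $n$. The class $\lambda_j=\det F_j^\vee$ restricts on $X_n$ to $L_j$ for $j\le n$, and to $L_1$ for $j>n$. Consider a compatible sequence of nef classes on the $X_n$. The coefficient of $L_j$ for $j\ge2$, and the sum of all coefficients, do not depend on $n$. So these sequences form the free monoid on the $\lambda_j$, and every automorphism of $\bX$ permutes the $\lambda_j$. It fixes $\lambda_1$, which is the only class that agrees with almost all $\lambda_j$ on each $X_n$.

We have $F_j(x)=F_j(y)$ if and only if $x$ and $y$ lie in a connected projective subvariety on which $\lambda_j$ is trivial. Call $x$ \emph{special} if there is a point $y$ with $F_1(y)\ne F_1(x)$ and $F_j(y)=F_j(x)$ for almost all $j$. By the above, automorphisms preserve special points. Now $x$ is special exactly when $\kappa\in\wedge^2F_1(x)+\wedge^2F'$ for some plane $F'$. This forces $F_1(x)\subset\langle e_1,\dots,e_4\rangle$. So the point $\langle e_1,e_2\rangle$ of $X_1$ is special, and the point $\langle e_1,e_5\rangle$ is not.
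\end{proof}

We now turn to the second example of \cite[Section 6]{PT2}. There $X_n=Fl(m_n,m'_n,V_n)$ and $\wedge^{m_n}V_n\subset V_{n+1}$. One chooses a subspace $V_n^0\subset V_n$ of codimension $m_n-1$, a surjection $\varepsilon_n:V_{n+1}\to V_n$, and a suitable subspace $Z_n\subset\ker\varepsilon_n$ of dimension $m_{n+1}-1$. The map $\varepsilon_n$ sends $\wedge^{m_n}F$ to $F\cap V_n^0$ if this intersection is a line, and to zero otherwise. The embedding $X_n\hookrightarrow X_{n+1}$ is
\begin{equation}\label{ex}
(F,F')\mapsto(\hat F,\hat F')=(\wedge^{m_n}F+Z_n,\ \varepsilon_n^{-1}(F')).
\end{equation}
This formula makes sense also when $F\not\subset F'$.

Suppose that $V^0_{n+1}\cap Z_n=0$ for all $n$, as is the case for general subspaces $V^0_{n+1}$. Let $F\cap V_n^0$ be a line not contained in $F'$. Then $\hat F\not\subset\hat F'$. Since $\hat F=Z_n\oplus(\hat F\cap V^0_{n+1})$ and $Z_n\subset\hat F'$, the space $\hat F\cap V^0_{n+1}$ is again a line not contained in $\hat F'$. By induction, the two nodes are linked for every $\phi_{n,N}$. By Theorem \ref{one}, the limit is an ind-variety of generalized flags. So \cite[Proposition 6.1]{PT2} fails for these choices. Its proof identifies an action on $\varprojlim\wedge^{m_n}V_n^\vee$, transported through an isomorphism of ind-varieties, with the natural action, and the two need not agree.

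If instead $V^0_{n+1}\cap Z_n\ne0$, then $\varepsilon_{n+1}(\wedge^{m_{n+1}}\hat F)\subset Z_n\subset\hat F'$ for all $F$ and $F'$. So $b(\phi_{n,n+2})=2$. If this happens for infinitely many $n$, then $|\Gamma|=2$ and the limit is a product of two factors, although each embedding \eqref{ex} has one block. The hypothesis of Theorem \ref{one} must therefore be imposed on the compositions, and not only on the consecutive embeddings.

\end{document}
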